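\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tb}{\tilde{\beta}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\ttau}{\tilde{\tau}}

\begin{document}

\title[Self-consistent beta-transformations]{Stability and instability of invariant densities for self-consistent beta-transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution of a probability density under the maps $x\mapsto\beta x$ (mod $1$) when the slope at each step is a function of the mean of the current density. We find a set of slopes of packing dimension zero outside which an invariant Parry density is unstable for every $C^1$ feedback with non-zero derivative. We apply this to two conjectures of S\'elley. For linear feedback the uniform density is unstable, as conjectured. However, for all coupling strengths in $(0,1]$ outside a set of dimension zero, the conjectured stable density does not exist and the mean of a generic density fails to converge. For a generic coupling strength there is a continuum of invariant Parry densities, all unstable. For non-negative feedback, the uniform density is never stable in the norm of bounded variation, and we find the threshold for its stability in $L^1$.
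\end{abstract}

\maketitle

\section{Introduction}

A self-consistent dynamical system moves a probability measure by a map which itself depends on that measure. Such systems describe globally coupled maps in the limit of infinitely many sites, and they have been studied since the work of Kaneko \cite{Ka}. On densities the evolution is a non-linear Perron-Frobenius operator, whose fixed points are the invariant densities of the system. An invariant density describes the long-time behavior of nearby states only if it attracts them, so its stability is as basic a question as its existence.

For smooth expanding maps, stability at weak coupling follows from the spectral gap and the Lipschitz dependence of the invariant density on the map (see \cite{Ke}, \cite{BKST}, \cite{Ga} and the survey \cite{Ta}). At strong coupling one can use the differential of the non-linear operator \cite{CGT}. These tools are lost for maps with corners or discontinuities. The invariant density then has jumps which move with the map, and the first-order effect of a perturbation does not decay in time.

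For coupled tent maps, Ershov and Potapov \cite{EP} and Chawanya and Morita \cite{CM} argued on heuristic and numerical grounds that this lack of decay typically destabilizes the invariant density. Keller \cite{Ke} proved that weak coupling causes no collective oscillation for mixing tent maps whose critical orbit ends at a fixed point. The generating function of the response coefficients is called the susceptibility function. Baladi, Marmi and Sauzin \cite{BMS} showed that it has a natural boundary for generic piecewise expanding unimodal maps.

A simple discontinuous example is due to Blank \cite{Bl}: a measure with mean $E$ is moved by $x\mapsto x/E$ (mod $1$). S\'elley \cite{Se} embedded it in the family of beta-transformations with slope $2+\ep F(1/E-2)$, where $F(0)=0$ and $\ep>0$. The uniform density is always invariant. For $F(x)=x$ she proved that there is a second invariant density for every $\ep$. For non-negative $F$ which are flat enough at $0$, such as $F(x)=x^2$, she proved uniqueness for small $\ep$ and non-uniqueness for large $\ep$. She left stability open and made two conjectures based on simulations. The first says that for $F(x)=x$ the uniform density is unstable and another invariant density is stable. The second says that for flat $F$ the uniform density is the only stable one. Their precise statements are recalled in subsection 2.1.

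In this paper we decide these conjectures. First, we show that for all slopes outside a set of packing dimension zero, the susceptibility function of the beta-transformation takes every real value infinitely often in the unit disc (Theorem \ref{Thm A}). At each of these slopes the Parry density is unstable for every feedback with non-zero derivative, however weak and of either sign (Theorem \ref{Thm B}). Knowing only that the exceptional slopes form a Lebesgue null set would not be enough for our application, because the coupling strength is not a Lipschitz function of the slope that it selects.

Second, we treat the uniform density, where the orbit of $1$ meets the discontinuity and this linearization is not available. Its stability is governed by the size of $\ep F(x)|\log x|/x$ as $x\searrow0$, and the critical value is $\log2$ (Theorem \ref{Thm D}).

Finally, we return to the conjectures. The instability asserted in the first one holds for every $\ep>0$, while the existence of a stable density fails for all $\ep\in(0,1]$ outside a set of dimension zero (Theorem \ref{Thm E}). The second conjecture is false in the norm of bounded variation, in which it is stated. Its assertion about the uniform density holds in $L^1$ for $F(x)=x^{2k}$, though not for every admissible $F$ (Theorem \ref{Thm F}). We also show that for $F(x)=x$ and generic $\ep$ there is a continuum of invariant densities (Theorem \ref{Thm G}). Our method does not tell whether a given value, such as Blank's $\ep=1$, is exceptional.

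The sections are arranged as follows. Section 2 introduces the systems and collects estimates for their Perron-Frobenius operators. Section 3 concerns the values of the susceptibility function. The instability of Parry densities is proved in Section 4, and the uniform density is studied in Section 5. Section 6 contains the applications to S\'elley's systems.

\section{Preliminaries}

Subsection 2.1 defines the systems and the notions of stability. In subsection 2.2 we describe how a sequence of beta-transformations moves the jumps of a density, and in subsection 2.3 we deduce loss of memory. In subsection 2.4 we construct perturbations which do not affect the mean until a prescribed time. Throughout, $C$ and $c$ denote positive constants which may change from line to line.

\subsection{Self-consistent beta-transformations}
For a real number $s\neq0$ let $T_s(x)=sx-[sx]$ on $[0,1]$, where $[y]$ is the largest integer not exceeding $y$. The Perron-Frobenius operator $\cL_s$ is defined by
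\[\int\psi\,\cL_sf\,dx=\int(\psi\circ T_s)f\,dx\]
for bounded measurable $\psi$. It is a dilation followed by summation over integer translates. Hence it is a positive contraction of $L^1$, it preserves the space $BV$ of functions of bounded variation, and $(s,f)\mapsto\cL_sf$ is continuous in $L^1$.

By a density we mean a probability density on $[0,1]$, and we write $E(f)=\int xf(x)\,dx$. Given a $C^1$ function $B:(0,1)\to\R$, put
\[\Phi(f)=\cL_{B(E(f))}f,\qquad f_n=\Phi^n(f),\qquad \be_n=\be_n(f)=B(E(f_n)).\]
If some $\be_n$ vanishes, the orbit leaves the set of densities and we count it as not convergent. S\'elley's systems are given by
\begin{equation}\label{Selley}
B(E)=2+\ep F(1/E-2),\qquad \ep>0,\quad F\in C^1(\R),\quad F(0)=0.
\end{equation}

For $\be>1$ let $\tau_j=\tau_j(\be)=T_\be^j(1)$ for $j\geq0$, and let $t_j=[\be\tau_{j-1}]$, $j\geq1$, be the digits of $1$. By \cite{Re} and \cite{Pa}, the unique invariant density of $T_\be$ and its mean are
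\begin{equation}\label{Parry}
h_\be=\frac1{K_\be}\sum_{j=0}^\infty\frac{\1_{[0,\tau_j]}}{\be^j},\qquad
E_\be=\frac1{2K_\be}\sum_{j=0}^\infty\frac{\tau_j^2}{\be^j},\qquad\text{where } K_\be=\sum_{j=0}^\infty\frac{\tau_j}{\be^j}.
\end{equation}
Thus $E_\be\leq1/2$, with equality exactly when $\be$ is an integer. The number $\be$ is called simple if some $\tau_j$ is $0$. The simple numbers are countable and dense in $(1,\infty)$ (see \cite{Pa}). We call $\be>1$ an \emph{equilibrium} if $B(E_\be)=\be$. The fixed points of $\Phi$ with slope greater than $1$ are the densities $h_\be$ of the equilibria.

Following \cite{Se}, a fixed point $h\in BV$ is \emph{$L^1$-stable} if $f_n\to h$ in $L^1$ for all densities $f$ in some $L^1$-neighborhood of $h$. It is \emph{$BV$-stable} if the same holds with $BV$ in both places. We call $h$ \emph{weakly stable} if $f_n\to h$ in $L^1$ for all densities $f$ in some $BV$-neighborhood of $h$. Each of the first two properties implies the third. Conjectures 1(2) and 2 of \cite{Se} concern (\ref{Selley}) and read as follows.

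\begin{itemize}
\item[(C1)] Let $F(x)=x$. For every $\ep>0$ the uniform density is not $L^1$-stable, and some other invariant density in $BV$ is $L^1$-stable.
\item[(C2)] Let $F(x)>0$ for $x\neq0$ and $F'(x)=O(1/|\log x|)$ as $x\searrow0$. For every $\ep>0$ the uniform density is $BV$-stable, and the other invariant densities are not.
\end{itemize}

Let $\cD$ be the set of densities in $BV$, with the $BV$ metric. It is complete, so a meager subset of $\cD$ has empty interior.

\subsection{Perron-Frobenius operators and jumps}
Every $f\in BV$ can be written uniquely as $f=\int\1_{[0,a]}\,dm_f(a)$ with a finite signed measure $m_f$ on $(0,1]$. We use the version $f(x)=m_f([x,1])$ and the norm $\|f\|=|m_f|((0,1])$. This norm is equivalent to the usual one and dominates the supremum norm. The function $f$ is non-negative and non-increasing if and only if $m_f\geq0$. We also set $d\pi_f(a)=a\,dm_f(a)$. For $\psi\in C^1[0,1]$, Fubini's theorem gives
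\begin{equation}\label{pi}
\int\psi\,d\pi_f=\int(x\psi(x))'f(x)\,dx.
\end{equation}

For a sequence of slopes $(s_n)$ and $k\leq n$ we write
\[T_{k,n}=T_{s_{n-1}}\circ\dots\circ T_{s_k},\qquad \cL_{k,n}=\cL_{s_{n-1}}\cdots\cL_{s_k},\qquad P_{k,n}=s_k\cdots s_{n-1},\]
and $a_{k,n}=T_{k,n}(1)$. Along an orbit of $\Phi$ these symbols refer to $s_n=\be_n$. The next lemma is a finite-time form of the series which Suzuki \cite[Section 5]{Su} uses for random beta-transformations.

\begin{lemma}\label{jumps}
Let $f_N\in BV$, and let $s_n>1$ and $f_{n+1}=\cL_{s_n}f_n$ for $n\geq N$. Then
\begin{equation}\label{endpoint}
f_{n+1}(1)=\frac1{s_n}\sum_{i=1}^{[s_n]}f_n(i/s_n)
\end{equation}
and, as measures on $(0,1]$,
\begin{equation}\label{series}
m_{f_n}=\frac{(T_{N,n})_*m_{f_N}}{P_{N,n}}+\sum_{k=N+1}^n\frac{f_k(1)}{P_{k,n}}\,\delta_{a_{k,n}}.
\end{equation}
\end{lemma}

\begin{proof}
Counting preimages gives $s\cL_s\1_{[0,a]}=[sa]\1_{[0,1]}+\1_{[0,T_s(a)]}$, which is \cite[Lemma 2.3]{Su}. We integrate this against $m_f$ and obtain
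\[s\,m_{\cL_sf}=(T_s)_*m_f+\Bigl(\int[sa]\,dm_f(a)\Bigr)\delta_1\quad\text{on }(0,1].\]
The first term has no mass at $1$, and the integral equals $\sum_{i=1}^{[s]}f(i/s)$. This proves (\ref{endpoint}). Since $T_s(0)=0$, induction gives (\ref{series}).
\end{proof}

\begin{lemma}\label{derivative}
Let $f\in BV$ and $s_0,s_1>1$. For every bounded Borel function $\psi$,
\[\int\psi\,(\cL_{s_1}-\cL_{s_0})f\,dx=\int_{s_0}^{s_1}\Bigl(\int\psi\circ T_s\,d\pi_f-\int(\psi\circ T_s)f\,dx\Bigr)\frac{ds}s.\]
In particular, $\|(\cL_{s_1}-\cL_{s_0})f\|_1\leq2|s_1-s_0|\,\|f\|$.
\end{lemma}

\begin{proof}
For $f=\1_{[0,a]}$ we have $\pi_f=a\delta_a$ and $\int\psi\,\cL_sf\,dx=s^{-1}\int_0^{sa}\psi(y-[y])\,dy$. This is absolutely continuous in $s$, and its derivative is almost everywhere the integrand in the statement. The general case follows by integrating against $m_f$.
\end{proof}

\subsection{Loss of memory}
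Fix $1<\ga<\Gamma$ and put $M=4\ga/(\ga-1)$. Let $\cC$ be the set of non-increasing densities $\rho$ with $\|\rho\|\leq M$. It contains $1$ and all $h_\be$ with $\be\geq\ga$. Loss of memory for sequences of beta-transformations was studied by Conze and Raugi \cite{CR}. We include a short coupling proof of the form that we need.

\begin{lemma}\label{memory}
There are $C>0$ and $\theta\in(0,1)$ such that the following hold for every sequence $(s_n)$ in $[\ga,\Gamma]$.

(1) We have $\cL_{0,n}\cC\subset\cC$, and $\|\cL_{0,n}g\|\leq C\theta^n\|g\|$ for $g\in BV$ with $\int g\,dx=0$.

(2) If $\be\in[\ga,\Gamma]$, $|s_n-\be|\leq\eta$ for all $n$, and $\rho\in\cC$, then
\[\|\cL_{0,n}\rho-h_\be\|_1\leq C\theta^n+C\sqrt\eta.\]
\end{lemma}

\begin{proof}
(1) Let $\rho$ be a bounded non-increasing density and $s\geq\ga$. By Lemma \ref{jumps} the function $\cL_s\rho$ is non-increasing and $\cL_s\rho(1)\leq1$, so that
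\begin{equation}\label{LY}
\|\cL_s\rho\|\leq\|\rho\|/\ga+1.
\end{equation}
Hence $\cC$ is invariant. Choose $p$ with $\ga^p\geq2M$ and let $\rho\in\cC$. By (\ref{LY}) we have $\|\cL_{0,p}\rho\|\leq M/2$. Since $1\leq Mx+\rho(x)$, we have $\rho\geq1/2$ on $(0,1/P_{0,p})$, and $T_{0,p}$ maps this interval linearly onto $(0,1)$. Thus $\cL_{0,p}\rho\geq c_0:=1/(2\Gamma^p)$, and we can write $\cL_{0,p}\rho=c_0+(1-c_0)\rho'$ with $\rho'\in\cC$. Iteration gives
\[\|\cL_{0,n}(\rho_1-\rho_2)\|\leq2M(1-c_0)^{[n/p]}\qquad(\rho_1,\rho_2\in\cC).\]
Now let $\int g\,dx=0$ and $\|g\|=1$. The Jordan decomposition of $m_g$ gives $g=g_1-g_2$, where the $g_i$ are non-negative and non-increasing, have norm at most $1$, and have the same integral $I\leq1$. It remains to take $\rho_i=(1+g_i)/(1+I)$.

(2) We write
\[\cL_{0,n}\rho-h_\be=\cL_{0,n}(\rho-h_\be)+\sum_{k=0}^{n-1}\cL_{k+1,n}(\cL_{s_k}-\cL_\be)h_\be.\]
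By (1) and Lemma \ref{derivative}, the $k$-th summand has $L^1$ norm at most $C\min\{\eta,\theta^{n-k}\}\leq C(\eta\theta^{n-k})^{1/2}$.
\end{proof}

We note two consequences. The function $\be\mapsto E_\be$ is locally H\"older continuous. Moreover, if $f\in\cD$ and $\be_n(f)\to\be\in(1,\infty)$, then $f_n\to h_\be$ in $L^1$ and $\be$ is an equilibrium.

\subsection{Delayed perturbations}
We call a real step function $u$ \emph{neutral} if $\int u\,dx=\int xu\,dx=0$. If a bounded measurable complex function $\psi$ satisfies $\int\psi u\,dx=0$ for all neutral $u$, then by linear algebra $\psi$ is almost everywhere equal to an affine function.

\begin{lemma}\label{delay}
Let $f\in\cD$ satisfy $\liminf\be_n>1$, and let $u$ be neutral. For every large $n$ there is a step function $g$ such that, for all small $t>0$, we have $f+tg\in\cD$,
\[\be_k(f+tg)=\be_k(f)\quad(0\leq k\leq n),\qquad \Phi^n(f+tg)=f_n+tu.\]
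\end{lemma}

\begin{proof}
Take $n_0$ with $\inf_{k\geq n_0}\be_k>1$. Take an open interval $I$ on which $f$ is bounded away from $0$ and all $T_{0,k}$ with $k\leq n_0$ are affine. The later images of $I$ grow exponentially until one of them, say $T_{0,k}(I)$, contains a discontinuity of $T_{\be_k}$. We shrink $I$ so that $T_{0,k+1}$ maps it affinely onto an interval with left endpoint $0$. For large $n$ we shrink it again so that this interval is $(0,1/P_{k+1,n})$. Then all $T_{0,j}$ with $j\leq n$ are affine on $I$, and $T_{0,n}(I)=(0,1)$.

Put $g=|P_{0,n}|\,(u\circ T_{0,n})\1_I$. For $j\leq n$ the function $\cL_{0,j}g$ is an affinely rescaled copy of $u$, hence neutral, and $\cL_{0,n}g=u$. The assertions follow by induction on $j$.
\end{proof}

For a compact set $J\subset(1,\infty)$, let $X(J)$ be the set of $f\in\cD$ with $\be_n(f)\in J$ for all large $n$. It is the union over $N\geq1$ of the closed sets
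\[X(J,N)=\{f\in\cD\ ;\ |\be_n|\geq1/N\text{ for }n<N,\ \be_n\in J\text{ for }n\geq N\}.\]
So $X(J)$ is meager if every $X(J,N)$ has empty interior.

\begin{lemma}\label{constant}
If $\be$ is an equilibrium and $E_\be$ is an isolated point of $B^{-1}(\be)$, then $X(\{\be\})$ is meager.
\end{lemma}

\begin{proof}
Let $f\in X(\{\be\},N)$. Then $E(f_n)\to E_\be$, so $E(f_n)=E_\be$ for large $n$. As $T_\be$ is not affine, there is a neutral $u$ with $\int T_\be(x)u(x)\,dx\neq0$. For large $n$ and $g$ as in Lemma \ref{delay}, the mean of $\Phi^{n+1}(f+tg)$ is $E_\be+t\int T_\be(x)u(x)\,dx$. Hence $f+tg\notin X(\{\be\},N)$ for small $t>0$.
\end{proof}

\section{Values of the susceptibility function}

For $\be>1$ and $|z|<1$ we define
\[\chi_\be(z)=\sum_{l=1}^\infty\sigma_lz^l,\qquad \sigma_l=\sum_{j=0}^\infty\frac{\tau_j}{\be^j}(\tau_{j+l}-E_\be).\]
Note that $|\sigma_l|\leq K_\be$. We will see in Lemma \ref{linear} that, for non-simple $\be$, the number $\sigma_l/(\be K_\be)$ is the response of the mean to a change of the slope made $l$ steps earlier.

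Let $\cE$ consist of the simple numbers and of those $\be>1$ for which $\chi_\be-\la$ has only finitely many zeros in the unit disc for some $\la\in\R$. This section is concerned with the size of $\cE$.

\begin{theorem}\label{Thm A}
The set $\cE$ has packing dimension zero. In particular, it has Hausdorff dimension zero and is meager.
\end{theorem}

We will show that if $\chi_\be-\la$ has no zeros near the unit circle, then the digits of $1$ can be recovered from rough approximations to the Fourier coefficients of $\log|\chi_\be-\la|$. This function has a small $L^1$ norm, so there are few such approximations. In a similar spirit, Dubickas and Konyagin \cite{DK} count integer polynomials of small Mahler measure through the power sums of their roots. The proof rests on two lemmas.

\begin{lemma}\label{separation}
Let $1<\ga<\Gamma$ and $1/\ga<r<R<1$. There are $C,c,m_0>0$ with the following property. If the digit sequences of $\be,\tb\in[\ga,\Gamma]$ first differ at an index $m\geq m_0$, then $|\tb-\be|\leq C\ga^{-m}$ and
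\[c\varrho^m\leq\max_{|z|=\varrho}|\chi_{\tb}(z)-\chi_\be(z)|\leq C\varrho^m\qquad(r\leq\varrho\leq R).\]
\end{lemma}

\begin{proof}
We mark the quantities belonging to $\tb$ with a tilde. Recall that $\tau_j=\sum_{i\geq1}t_{j+i}\be^{-i}$. For $j=0$ this gives $\sum_{i<m}t_i(\be^{-i}-\tb^{-i})=O(\ga^{-m})$. All terms have the same sign and $t_1\geq1$, so $|\tb-\be|\leq C\ga^{-m}$. For general $j$ it then gives $|\ttau_j-\tau_j|\leq C\min\{1,\ga^{j-m}\}$. Consequently the three quantities
\[\sum_{j\geq0}\ga^{-j}|\ttau_j-\tau_j|,\qquad \sum_{j\geq0}|\tb^{-j}\ttau_j-\be^{-j}\tau_j|,\qquad |E_{\tb}-E_\be|\]
are $O(m\ga^{-m})$, the last one by (\ref{Parry}). Hence, uniformly in $l\geq1$,
\[\tilde\sigma_l-\sigma_l=\sum_{j\geq0}\frac{\tau_j}{\be^j}(\ttau_{j+l}-\tau_{j+l})+O(m\ga^{-m}).\]
Put $G(z)=\sum_{j\geq0}\tau_jz^j$ and $\xi(z)=\sum_{j\geq0}\tau_j(\be z)^{-j}$. The last sum is the coefficient of $z^l$ in the Laurent series $\xi\cdot(\tilde G-G)$. For $l\geq0$, the coefficient of $z^{-l}$ in this series is $O(\ga^{-l}m\ga^{-m})$. Therefore
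\[\chi_{\tb}-\chi_\be=\xi\cdot(\tilde G-G)+O(m\ga^{-m})\qquad\text{on }r\leq|z|\leq R.\]
The relation $\tau_k=\be\tau_{k-1}-t_k$ gives $(1-\be z)G(z)=1-\sum_{k\geq1}t_kz^k$. So on the same annulus
\begin{equation}\label{difference}
(1-\be z)(\chi_{\tb}(z)-\chi_\be(z))=\xi(z)\sum_{k\geq m}(t_k-\tilde t_k)z^k+O(m\ga^{-m}).
\end{equation}
Here $\ga r-1\leq|1-\be z|\leq1+\Gamma$ and $m\ga^{-m}=o(r^m)$, so the upper bound follows.

The function $\xi$ is holomorphic for $|z|>1/\be$ and $\xi(\infty)=1$. Thus the mean of $\log|\xi|$ over $|z|=\varrho$ is non-negative. Since $|t_m-\tilde t_m|\geq1$, the mean of $\log|\sum_{k\geq m}(t_k-\tilde t_k)z^k|$ is at least $m\log\varrho$. The main term in (\ref{difference}) therefore has modulus at least $\varrho^m$ somewhere on the circle, which proves the lower bound.
\end{proof}

The next lemma is an instance of Maurey's empirical method (see \cite{Pi}). Norms and Fourier coefficients on the circle refer to normalized arc length.

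\begin{lemma}\label{Maurey}
Let $A,\delta>0$. For large $n$, the real functions $v$ on the circle with $\|v\|_1\leq A\log n$ can be divided into at most $\exp(C\log^4n)$ classes such that any $v_1,v_2$ in the same class satisfy $|\hat v_1(k)-\hat v_2(k)|<\delta$ for $1\leq k\leq2n$.
\end{lemma}

\begin{proof}
Put $V=A\log n$ and define a random pair $(e,\vartheta)$ as follows. With probability $\|v\|_1/V$, draw $\vartheta$ with density $|v|/\|v\|_1$ and let $e$ be the sign of $v(\vartheta)$. Otherwise let $e=\vartheta=0$. Then $Ve\exp(-ik\vartheta)$ has expectation $\hat v(k)$.

By Hoeffding's inequality for the real and imaginary parts, the average of $p$ independent copies deviates from $\hat v(k)$ by $\delta/4$ or more with probability at most $4\exp(-p\delta^2/(64V^2))$. For $p=\lceil64\delta^{-2}V^2\log(9n)\rceil$ there is thus a sample for which all the deviations with $1\leq k\leq2n$ are less than $\delta/4$. Rounding its angles to multiples of $2\pi/n^2$ changes the averages by at most $4\pi V/n<\delta/4$. We classify $v$ by this rounded sample, for which there are at most $(3n^2)^p$ possibilities.
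\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm A}]
For $\ga>1$ and $1/\ga<r<1$, let $\cE(\ga,r)$ be the set of $\be\geq\ga$ such that $\chi_\be-\la$ has no zero in $r\leq|z|<1$ for some real $\la$. We claim that
\begin{equation}\label{dimension}
\dim_P\cE(\ga,r)\leq\frac{2\log(1/r)}{\log\ga}.
\end{equation}
As $\cE(\ga,r)$ increases with $r$, the claim implies that each of these sets has dimension zero. Countably many of them cover the non-simple elements of $\cE$, so the theorem follows.

Fix $r<\varrho<R<1$ and an integer $q>\ga$. Let $Z_q$ be the set of $(\be,\la)\in[\ga,q]\times[-q,q]$ such that $\Delta=\chi_\be-\la$ has no zero in $r\leq|z|<1$ and $|\Delta|\geq1/q$ on $r\leq|z|\leq R$. The projections of the sets $Z_q$ to the first coordinate cover $\cE(\ga,r)$. It suffices to bound the upper box dimension of each projection by the right side of (\ref{dimension}).

Let $n$ be large and $r_n=e^{-1/n}$. To $(\be,\la)\in Z_q$ we attach the function $v(\vartheta)=\log|\Delta(r_ne^{i\vartheta})|$. We have $v\leq\log(Cn)$. Since $\log|\Delta|$ is subharmonic in the disc, the mean of $v$ is at least $-\log q$. Hence $\|v\|_1\leq A\log n$ for a constant $A$.

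Suppose that $(\be,\la),(\tb,\tilde\la)\in Z_q$, that $|\tilde\la-\la|\leq r^{2n}$, and that the digits of $\be$ and $\tb$ first differ at an index $m$ with $m_0\leq m\leq n$. Here $m_0$ is a large constant independent of $n$. By Lemma \ref{separation}, the principal logarithm $w=\log(\tilde\Delta/\Delta)$ is defined on $r\leq|z|\leq R$ and satisfies
\begin{equation}\label{w}
|w(z)|\leq C|z|^m,\qquad\max_{|z|=\varrho}|w(z)|\geq c\varrho^m.
\end{equation}
Since $\Delta$ and $\tilde\Delta$ have no zeros in $r\leq|z|<1$, the function $w$ extends holomorphically to this annulus. Write $w=\sum_{k\in\mathbb Z}w_kz^k$. Cauchy's estimates give $|w_k|\leq C\min\{r^{m-k},R^{m-k}\}$. Thus $|w_k|\varrho^{k-m}$ decays exponentially in $|k-m|$, with uniform constants. By the second inequality in (\ref{w}), there are constants $L,c_1>0$ such that $|w_k|\geq c_1$ for some $k$ with $|k-m|\leq L$.

We take $m_0>L$, so that $1\leq k\leq2n$. The $k$-th Fourier coefficient of $\tilde v-v=\operatorname{Re}w(r_ne^{i\vartheta})$ is
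\[\tfrac12\bigl(w_kr_n^k+\overline{w_{-k}}\,r_n^{-k}\bigr).\]
Here $r_n^k\geq e^{-2}$ and $|w_{-k}|\leq Cr^m$. If $m_0$ is large enough, this coefficient has modulus at least $\delta:=c_1e^{-2}/4$.

Now divide $Z_q$ according to the first $m_0$ digits of $\be$, the interval of a grid of mesh $r^{2n}$ containing $\la$, and the class of $v$ in Lemma \ref{Maurey}. There are at most $Cr^{-2n}\exp(C\log^4n)$ parts. By what we have just shown, all $\be$ in one part have the same first $n$ digits. By Lemma \ref{separation} they lie in an interval of length $C\ga^{-n}$. This proves (\ref{dimension}).
\end{proof}

\section{Instability of Parry densities}

In this section $B$ is an arbitrary $C^1$ function. We first rule out weak stability for slopes outside $\cE$, and then $BV$-stability for all slopes.

\subsection{Instability outside the exceptional set}

\begin{theorem}\label{Thm B}
Let $\be\notin\cE$ be an equilibrium with $b:=B'(E_\be)\neq0$. Then there is $\eta>0$ such that, for all $f$ outside a meager subset of $\cD$, the slopes $\be_n(f)$ do not eventually stay in $[\be-\eta,\be+\eta]$. In particular, $h_\be$ is not weakly stable.
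\end{theorem}

We do not differentiate $\Phi$. Instead we compare the slopes along two orbits. Fix $1<\ga<\be<\Gamma$ and the corresponding set $\cC$. For small $\eta>0$, we call $f\in\cD$ \emph{$\eta$-trapped} if for all $n\geq0$
\[|\be_n-\be|\leq\eta,\qquad\inf_{\rho\in\cC}\|f_n-\rho\|\leq\eta,\qquad\|f_n-h_\be\|_1\leq\eta^{1/3}.\]

\begin{lemma}\label{linear}
Let $f$ and $\tf$ be $\eta$-trapped and put $y_n=\be_n(\tf)-\be_n(f)$. Then
\begin{equation}\label{Volterra}
y_n=b_n\int T_{0,n}(x)(\tf-f)(x)\,dx+b_n\sum_{k=0}^{n-1}\kappa_{n,k}\,y_k,
\end{equation}
where $T_{0,n}$ refers to the orbit of $f$, and $b_n$, $\kappa_{n,k}$ are bounded independently of $\eta$. As $\eta\to0$, we have $b_n\to b$ and, for each $l\geq1$, $\kappa_{k+l,k}\to\sigma_l/(\be K_\be)$. The convergence is uniform in $n$, $k$, $f$ and $\tf$.
\end{lemma}

\begin{proof}
The mean value theorem gives $y_n=b_n(E(\tf_n)-E(f_n))$ with $b_n$ as stated. Write $\tb_k=\be_k(\tf)$. We have
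\[\tf_n-f_n=\cL_{0,n}(\tf-f)+\sum_{k=0}^{n-1}\cL_{k+1,n}(\cL_{\tb_k}-\cL_{\be_k})\tf_k.\]
By Lemma \ref{derivative}, (\ref{Volterra}) holds if $\kappa_{n,k}$ is the average over $s$ between $\be_k$ and $\tb_k$ of
\[\frac1s\Bigl(\int T_{k+1,n}\circ T_s\,d\pi_{\tf_k}-\int(T_{k+1,n}\circ T_s)\tf_k\,dx\Bigr).\]
When $y_k=0$ we take the value at $s=\be_k$. In either case $|\kappa_{n,k}|\leq2(M+1)$.

For the convergence, let $g_i\in\cD$ tend to $h_\be$ in $L^1$, with $BV$ distance to $\cC$ tending to $0$. Let $S_i$ be compositions of $l$ maps whose slopes tend to $\be$. It suffices to prove that
\begin{equation}\label{limit}
\int S_i\,d\pi_{g_i}-\int S_ig_i\,dx\to\sigma_l/K_\be,
\end{equation}
and for this we may assume $g_i\in\cC$. Then the $\pi_{g_i}$ are probability measures. By (\ref{pi}) they converge weakly to $\pi_{h_\be}=K_\be^{-1}\sum_j\be^{-j}\tau_j\delta_{\tau_j}$. Since $\be$ is not simple, no $\be\tau_j$ is an integer, so $S_i(x_i)\to\tau_{j+l}$ whenever $x_i\to\tau_j$. By the extended continuous mapping theorem, the first integral in (\ref{limit}) tends to $K_\be^{-1}\sum_j\be^{-j}\tau_j\tau_{j+l}$. Since $S_i\to T_\be^l$ almost everywhere, the second tends to $\int T_\be^l(x)h_\be(x)\,dx=E_\be$.
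\end{proof}

\begin{lemma}\label{escape}
There is a neutral function $u$ such that, for all small $\eta$ and all $t>0$, the functions $f$ and $f+tu$ are never both $\eta$-trapped densities.
\end{lemma}

\begin{proof}
Put $Q(z)=1-b\chi_\be(z)/(\be K_\be)$. Since $\be\notin\cE$ and $Q(0)=1$, the function $Q$ has a zero $z_0$ with $0<|z_0|<1$. Choose $r\in(|z_0|,1)$ such that $Q$ has no zero on $|z|=r$.

The function $\psi(x)=\sum_{n\geq0}z_0^nT_\be^n(x)$ satisfies $\psi(x)=x+z_0\psi(T_\be(x))$. No affine function satisfies this equation almost everywhere: the discontinuity of $T_\be$ would force it to be constant, and constants are not solutions. Hence there is a neutral $u$ such that
\[U(z)=\sum_{n\geq0}z^n\int T_\be^n(x)u(x)\,dx\]
does not vanish at $z_0$.

Suppose that $f$ and $\tf=f+tu$ are $\eta$-trapped. The sequence $(y_n)$ is bounded, so $Y(z)=\sum y_nz^n$ is holomorphic in the unit disc. Define $H$ by
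\begin{equation}\label{generating}
Q(z)Y(z)=tb\,U(z)+H(z),
\end{equation}
and let $|\cdot|_r$ be the $L^2$ norm on $|z|=r$. By Lemma \ref{linear}, the $n$-th coefficient of $H$ is at most $t\omega_n+\sum_{k<n}\omega_{n-k}|y_k|$ in modulus. Here the numbers $\omega_l=\omega_l(\eta)$ do not depend on $f$ or $t$, are uniformly bounded, and tend to $0$ with $\eta$ for each $l$. Young's inequality gives
\[|H|_r\leq\omega\cdot(t+|Y|_r),\qquad\text{where }\omega=\sum_{l\geq0}\omega_lr^l\to0\text{ as }\eta\to0.\]
As $|Q|$ is bounded below on $|z|=r$, it follows from (\ref{generating}) that $|Y|_r\leq Ct$ for small $\eta$. Hence $|H(z_0)|\leq C|H|_r\leq C\omega t$. Evaluating (\ref{generating}) at $z_0$, we find $|bU(z_0)|\leq C\omega$, which is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm B}]
Take $u$ and a small $\eta$ as in Lemma \ref{escape}, and put $J=[\be-\eta,\be+\eta]$. We may assume that $J\subset[\ga,\Gamma]$ and that the term $C\sqrt\eta$ in Lemma \ref{memory} is less than $\eta^{1/3}/2$.

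Let $f\in X(J,N)$. Take a large $n$, the function $g$ of Lemma \ref{delay}, and a small $t>0$. Suppose that $f+tg\in X(J,N)$. For either of the two orbits let $\rho_k=\cL_{N,k}1\in\cC$, formed with the slopes of that orbit. By Lemma \ref{memory}, for $k\geq n$ the $BV$ distance between the $k$-th point of the orbit and $\rho_k$ is at most $C\theta^{n-N}\|f_N-1\|+Ct\|u\|$. The same lemma gives $\|\rho_k-h_\be\|_1\leq C\theta^{n-N}+\eta^{1/3}/2$. So for large $n$ and small $t$, both $f_n$ and $f_n+tu$ are $\eta$-trapped, contrary to Lemma \ref{escape}. Thus $X(J,N)$ has empty interior, and $X(J)$ is meager.
\end{proof}

\subsection{Instability in the norm of bounded variation}

\begin{theorem}\label{Thm C}
Let $\be$ be an equilibrium such that $E_\be$ is an isolated point of $B^{-1}(\be)$. Then the set of $f\in\cD$ with $\|f_n-h_\be\|\to0$ is meager. In particular, $h_\be$ is not $BV$-stable.
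\end{theorem}

\begin{proof}
Suppose that $\|f_n-h_\be\|\to0$, so that $\be_n\to\be$. If $n$ is large and $\be_n\neq\be$, then $x_n=\be_n-[\be_n]$ lies in $(0,1)$. The measure $m_{h_\be}$ is positive and has mass $1/K_\be$ at $1$. So Lemma \ref{jumps} gives
\[m_{f_{n+1}}(\{x_n\})\geq\be_n^{-1}\bigl(1/K_\be-\|f_n-h_\be\|\bigr).\]
It follows that $m_{h_\be}(\{x_n\})\geq1/(2\be K_\be)$ for all large such $n$. Only finitely many points carry this much mass, so the sequence $(\be_n)$ takes finitely many values. Hence $f\in X(\{\be\})$, and Lemma \ref{constant} applies.
\end{proof}

\section{Stability threshold for the uniform density}

From now on $B$ has the form (\ref{Selley}), and we assume that $F(x)\neq0$ for $x\neq0$. Put
\[\la_-=\liminf_{x\searrow0}\frac{F(x)|\log x|}x,\qquad\la_+=\limsup_{x\searrow0}\frac{F(x)|\log x|}x.\]

\begin{theorem}\label{Thm D}
(1) If $F\geq0$ and $\ep\la_+<\log2$, then the uniform density is $L^1$-stable.

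(2) Assume either that $\la_-=\infty$, or that $F\geq0$ and $\ep\la_->\log2$. Then every $f\in\cD$ with $\be_n\to2$ has $\be_n=2$ for all large $n$. Such $f$ form a meager set, and the uniform density is not weakly stable.
\end{theorem}

\begin{proof}
Put $\al_n=\be_n-2$ and $d_n=1-2E(f_n)$. Then $\al_n=A(d_n)$, where $A(d)=\ep F(2d/(1-d))$. By (\ref{pi}), every $g\in\cD$ satisfies
\begin{equation}\label{deficit}
1-2E(g)=\int a(1-a)\,dm_g(a).
\end{equation}

(1) Let $f$ be a density. We have $\al_n\geq0$ for all $n$. The densities $\rho_n=\cL_{0,n}1$ are non-increasing, so $\rho_n(1)\leq1$. Also $a_{k,n}\leq\min\{1,\al_kP_{k+1,n}\}$ for $k<n$. Hence (\ref{series}) and (\ref{deficit}), applied to $\rho_n$, give
\begin{equation}\label{upper}
-e_n\leq d_n\leq e_n+\sum_{j=1}^n\min\{\al_{n-j}/2,\,2^{-j}\},
\end{equation}
where $e_n=\|f_n-\rho_n\|_1\leq\|f-1\|_1$. As $D\searrow0$,
\[W(D):=\sum_{j\geq1}\min\{D/2,2^{-j}\}=(1+o(1))\frac{D\log(1/D)}{2\log2}.\]
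Moreover $A(d)\leq(\ep\la_++o(1))\,2d/|\log d|$ as $d\searrow0$. So there is $D_0\in(0,1)$ such that
\begin{equation}\label{contraction}
\max_{0\leq d\leq W(D)}A(d)<D\qquad(0<D\leq D_0).
\end{equation}

Choose $\zeta>0$ with $A\leq D_0$ on $[-\zeta,W(D_0)+\zeta]$, and let $\|f-1\|_1\leq\zeta$. By (\ref{upper}) and induction, $\al_n\leq D_0$ for all $n$. Approximating $f$ by elements of $\cD$ and using Lemma \ref{memory}(1), we get $e_n\to0$. Let $D=\limsup\al_n$. By (\ref{upper}), all limit points of $(d_n)$ lie in $[0,W(D)]$, so (\ref{contraction}) forces $D=0$. Lemma \ref{memory}(2) now gives $\rho_n\to1$, and hence $f_n\to1$, in $L^1$.

(2) By Lemma \ref{constant} it suffices to prove the first assertion. Suppose that $\al_n\to0$ and that $\al_n\neq0$ infinitely often. Then $f_n\to1$ in $L^1$ and $d_n\to0$. Fix $N$ with $|\al_n|\leq1/8$ for $n\geq N$. By (\ref{series}) and (\ref{deficit}),
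\begin{equation}\label{lower}
d_n\geq\sum_{N<k<n}f_k(1)\frac{a_{k,n}(1-a_{k,n})}{P_{k,n}}-\frac{\|f_N\|}{P_{N,n}},
\end{equation}
and all terms of the sum are non-negative. We derive a contradiction in three steps.

\emph{Step 1: the number $c_*=\liminf f_n(1)$ satisfies $\ep\la_-c_*>\log2$.}
By Lemma \ref{memory}(1), the uniform distance from $f_n$ to $\cC$ tends to $0$. Therefore $f_n\to1$ uniformly on compact subsets of $(0,1)$, and $f_n\geq f_n(1)-o(1)$ on $(0,1]$. Now (\ref{endpoint}) gives $c_*\geq1/2$, which is enough if $\la_-=\infty$. If $F\geq0$, then $\be_n\geq2$, and (\ref{endpoint}) gives $f_{n+1}(1)\geq(1+f_n(1))/2-o(1)$. In that case $c_*\geq1$.

\emph{Step 2: $\limsup\al_nP_{N,n}=\infty$.}
Call $(k,n)$ a passage if $a_{k,n}\in[1/8,7/8]$. For a passage with $k$ large, (\ref{lower}) gives $d_n\geq c/P_{k,n}$. Since $\la_->0$, this implies
\begin{equation}\label{passage}
\al_n\geq\frac c{nP_{k,n}}.
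\end{equation}

Suppose that $\al_j\leq0$ for all large $j$, and take a large $k$ with $\al_k<0$. Then $a_{k,k+1}=1-|\al_k|$. If $7/8<a<1$ and $15/8\leq s\leq2$, then $T_s(a)>1/2$ and $1-T_s(a)\geq2(1-a)$. So there is a passage $(k,n)$, and (\ref{passage}) gives $\al_n>0$, a contradiction. Hence $\al_k>0$ infinitely often.

If $k>N$ and $\al_k>0$, then $a_{k,n}=\al_kP_{k+1,n}$ up to the first time this number is at least $1/8$. Thus there is a passage $(k,n)$ with $n\leq k+C|\log\al_k|$. For large $k$, (\ref{passage}) gives $\al_n\geq c/(n3^n)$. Applying the same observation to $n$, we find a passage $(n,n')$ with $n'\leq Cn$. By (\ref{passage}) again, $\al_{n'}P_{N,n'}\geq cP_{N,n}/n$, which tends to infinity with $k$.

\emph{Step 3: growth.}
By Step 2 there is a sequence of indices $k\to\infty$ along which
\[D:=\al_k=\max_{j\geq k}\al_j\to0\qquad\text{and}\qquad DP_{N,k}\to\infty.\]
Indeed, one can replace each index given by Step 2 with one at which the maximum over the future is attained. Below, $o(1)$ refers to this sequence and is uniform in $n>k$. Put
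\[L=[\log_2(1/D)-\log_2\log(1/D)],\qquad S_n=\sum_{\max\{k,n-L\}\leq j<n}\max\{\al_j,0\}.\]
If $j$ occurs in this sum and $\al_j>0$, then $a_{j,n}=\al_jP_{j+1,n}\leq D(2+D)^L=o(1)$. Hence (\ref{lower}) gives $2d_n\geq(c_*-o(1))S_n-o(D)$. Also $S_n\leq LD$. So whenever $S_n\geq D$, we have
\[2d_n\geq(c_*-o(1))S_n,\qquad|\log S_n|=(1+o(1))L\log2.\]
By Step 1 and the monotonicity of $x/|\log x|$, there is $\Lambda>1$ such that, for large $k$ in our sequence and all $n>k$,
\[S_n\geq D\quad\Longrightarrow\quad\al_n\geq\Lambda S_n/L.\]
For $k<n\leq k+L$ we have $S_n\geq\al_k=D$, and so $\al_n\geq\Lambda D/L$. By induction, $\al_n\geq\Lambda^iD/L$ for all $i\geq1$ and $n>k+(i-1)L$. This contradicts $\al_n\to0$.
\end{proof}

\section{Applications to S\'elley's systems}

Suppose for the moment that $F'>0$ on $(0,\infty)$. Since $E_\be\leq1/2$, with equality exactly at the integers, the equilibria of (\ref{Selley}) are $\be=2$ and the non-integers $\be>2$ with
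\[\ep=\Theta(\be):=\frac{\be-2}{F(1/E_\be-2)}.\]
At the latter we have $B'(E_\be)\neq0$. Let $\cE_F$ be the image under $\Theta$ of the non-integers in $\cE\cap(2,\infty)$. The function $\Theta$ is locally H\"older continuous. By Theorem \ref{Thm A}, the set $\cE_F$ has packing dimension zero.

\subsection{The two conjectures}
The following theorem proves the first half of (C1) and disproves the second half.

\begin{theorem}\label{Thm E}
Let $F(x)=x$.

(1) For every $\ep>0$ the uniform density is not weakly stable.

(2) If $\ep\notin\cE_F$, then the set of $f\in\cD$ for which $\be_n(f)$ has a limit in $(1,\infty)$ is meager. In particular, no equilibrium has a weakly stable density.

(3) If $\ep\in(0,1]\setminus\cE_F$, then no invariant density is weakly stable, and $E(f_n)$ fails to converge for all $f$ outside a meager subset of $\cD$.
\end{theorem}

\begin{proof}
Since $\la_-=\infty$, Theorem \ref{Thm D}(2) gives (1). It also disposes of the limit $2$ in (2). Any other limit is an equilibrium outside $\cE$. These equilibria are covered by countably many of the open intervals $(\be-\eta,\be+\eta)$ provided by Theorem \ref{Thm B}, and (2) follows.

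If $\ep\leq1$, then $B>1$ on $(0,1)$, so every invariant density belongs to an equilibrium. Let $f\in\cD$. We have $f_n\leq\|f\|\rho_n$, where $\rho_n=\cL_{0,n}1$ is a non-increasing density. As $\rho_n\leq2$ on $[1/2,1]$, the means $E(f_n)$ are bounded away from $1$. Hence $\inf\be_n>1$. By (\ref{LY}) the $\rho_n$ are then uniformly bounded, so the means are also bounded away from $0$. Therefore, if $E(f_n)$ converges, then $\be_n$ has a limit in $(1,\infty)$, and (3) follows from (2).
\end{proof}

For (C2) the answer depends on the norm.

\begin{theorem}\label{Thm F}
Let $F(x)>0$ for $x\neq0$.

(1) The uniform density is not $BV$-stable for any $\ep>0$.

(2) If $F(x)=o(x/|\log x|)$ as $x\searrow0$, then the uniform density is $L^1$-stable for every $\ep>0$. If $F(x)=|x|/\log(1/|x|)$ near $0$, which (C2) allows, then it is $L^1$-stable for $\ep<\log2$ and not weakly stable for $\ep>\log2$.

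(3) Assume that $F'>0$ on $(0,\infty)$. Then no invariant density is $BV$-stable for any $\ep>0$. If $\ep\notin\cE_F$, then no invariant density other than the uniform one is weakly stable.
\end{theorem}

\begin{proof}
All slopes are at least $2$, so every invariant density belongs to an equilibrium. Part (1) and the first assertion of (3) follow from Theorem \ref{Thm C}. Part (2) follows from Theorem \ref{Thm D}, and the last assertion from Theorem \ref{Thm B}.
\end{proof}

\begin{remark}
For $F(x)=x^{2k}$ and $\ep\notin\cE_F$, the statement (C2) thus becomes true when $BV$ is replaced by $L^1$. Some assumption on $F$ is needed in (3): if $F$ is constant near $1/E_\be-2$ for an equilibrium $\be$, then $h_\be$ is $BV$-stable by Lemma \ref{memory}(1).
\end{remark}

\subsection{The number of invariant densities}
For $F(x)=x$, Theorem 1 of \cite{Se} gives at least two invariant densities. Typically, in the sense of Baire category, there are many more.

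\begin{theorem}\label{Thm G}
Let $F(x)=x$. For all $\ep$ in a residual subset of $(0,\infty)$, the equilibria in $(2,3)$ form a non-empty perfect set, and none of their densities is weakly stable.
\end{theorem}

We first compute some one-sided increments of the mean.

\begin{lemma}\label{increment}
Let $\be>1$ and suppose that $\tau_j(\be)=p$ for all large $j$. Then
\[\lim_{\delta\searrow0}\frac{E_{\be+\delta}-E_\be}{\delta\log(1/\delta)}=\frac{p-E_\be}{\be\log\be}.\]
\end{lemma}

\begin{proof}
Put $s=\be+\delta$, $\tau_j=\tau_j(\be)$ and $u_j=\tau_j(s)-\tau_j$. As long as the digits of $s$ and $\be$ agree, we have $u_j=su_{j-1}+\delta\tau_{j-1}$, and so
\[u_j=\delta s^{j-1}\sum_{i<j}\tau_is^{-i}\geq0.\]
Since $\sup_{j\geq1}\tau_j<1$, the digits do agree up to an index $L=\log(1/\delta)/\log s+O(1)$. For $j\leq L$ we then have $u_j=O(\delta s^j)$ and $s^{-j}u_j=\delta(K_\be/\be+O(\delta+s^{-j}))$. In particular $K_s\to K_\be$. By (\ref{Parry}),
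\[2K_s(E_s-E_\be)=\sum_{j\geq0}s^{-j}\tau_j(s)(\tau_j(s)-2E_\be),\qquad 0=\sum_{j\geq0}\be^{-j}\tau_j(\tau_j-2E_\be).\]
Replacing $\be^{-j}$ by $s^{-j}$ in the second sum and dropping the terms with $j>L$ from both sums causes an error $O(\delta)$. After subtraction we obtain
\begin{align*}
2K_s(E_s-E_\be)&=\sum_{j\leq L}s^{-j}u_j(2\tau_j-2E_\be+u_j)+O(\delta)\\
&=2\delta L\,\frac{K_\be}\be\,(p-E_\be)+O(\delta).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm G}]
By Lemma \ref{increment} with $p=0$, the function $\be\mapsto E_\be$ has right derivative $-\infty$ at every simple number. In particular $\Theta(\be)\to0$ as $\be\searrow2$. Also $\Theta(\be)\to\infty$ as $\be\nearrow3$. So for every $\ep>0$ the level set $\{\be\in(2,3)\ ;\ \Theta(\be)=\ep\}$ is non-empty and compact.

Let $\be_0\in(2,3)$ be simple, with $\tau_n(\be_0)=0$. On a right neighborhood of $\be_0$ the function $\tau_n(s)$ increases continuously from $0$. For large $j$ we can therefore solve $s^j\tau_n(s)=1/(s-1)$ with $s$ as close to $\be_0$ as we wish. The orbit of $1$ under $T_s$ then ends at the fixed point $p=1/(s-1)>1/2>E_s$. By Lemma \ref{increment}, the right derivative of the mean at $s$ is $+\infty$. Thus $\Theta$ has each of the right derivatives $+\infty$ and $-\infty$ on a dense set, and it is monotone on no subinterval of $(2,3)$.

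By a theorem of Garg \cite{Gar}, the generic level set of a continuous nowhere monotone function is perfect. We recall the argument. The values at strict local extrema form a countable set. Any other isolated solution of $\Theta=\ep$ is the only solution in some interval $J$ with rational endpoints at which $\Theta-\ep$ has opposite signs. For fixed $J$, the set of such $\ep$ is nowhere dense. Indeed, if it were dense in an open interval $V$, then $\Theta$ would be monotone on any subinterval of $J$ which it maps into $V$. Hence the level set is perfect for all $\ep$ outside a meager set. Since $\cE_F$ is also meager, Theorem \ref{Thm E}(2) completes the proof.
\end{proof}

\end{document}
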